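\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[width=5.8in,height=8.5in,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sR}{\mathscr R}
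\newcommand{\sT}{\mathscr T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Yhat}{{\hat Y}}
\newcommand{\Ohat}{\hat{\sO}}
\newcommand{\Obar}{\overline{\sO}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\PA}{\mathcal P_A}
\newcommand{\Dcoh}{\mathcal D^b_{coh}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\sHom}{\mathscr H\!om}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sing}{Sing}

\title[The Dolbeault dga along an analytic subset]{The Dolbeault dga of the formal neighborhood of an analytic subset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Formal neighborhoods, Singularities, Cohesive modules, Derived categories}

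\begin{document}

\begin{abstract}
Yu attached a Dolbeault dga to the formal neighborhood of a complex submanifold and showed that, for a compact submanifold, its cohesive modules enhance the coherent derived category. We extend the dga and the theorem to all closed analytic subsets of complex manifolds, and we determine the category obtained when the subset is not compact. Yu's formula needs no change for locally quasi-homogeneous singularities, and it fails at every other isolated hypersurface singularity. We also show that cohesive modules come from complexes of coherent sheaves when the subset is a compact curve, and that this can fail in every higher dimension and every positive codimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to remove the hypotheses of smoothness and compactness from Yu's description \cite{Yu} of the derived category of the formal neighborhood of a submanifold.

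To a differential graded algebra (dga) $A$, Block \cite{Block} associates a dg-category $\PA$ of \emph{cohesive modules}, that is, finitely generated projective graded modules with a flat superconnection. For the Dolbeault dga of a compact complex manifold, he identifies the homotopy category $\Ho\PA$ with the bounded derived category of complexes with coherent cohomology. Other treatments are given in \cite{BR,BSW}.

Now let $X$ be a closed analytic subset of a complex manifold $Y$, and let $\sI$ be its ideal sheaf. The formal neighborhood $\Yhat$ is the space $X$ with the sheaf of rings
\[
 \Ohat=\sO_\Yhat=\varprojlim_r\sO_Y/\sI^r .
\]
For smooth $X$, Yu constructs a Dolbeault dga $A$ of $\Yhat$, and he proves $\Ho\PA\simeq\Dcoh(\Yhat)$ when $X$ is also compact. His dga is the quotient
\begin{equation}\label{eq:naive}
 \mathcal A^{0,\bullet}(Y)\big/(\overline\sI,\dbar\,\overline\sI)
\end{equation}
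by the dg-ideal locally generated by the conjugates of the equations of $X$. For general $X$ we divide only by those forms in this ideal which vanish to infinite order along $\Sing X$. We call the quotient the \emph{Dolbeault dga of $\Yhat$}. It involves no choices, and it equals Yu's dga when $X$ is smooth. We prove the following (Theorem \ref{thm:main}).

\begin{main}
Let $X$ be any closed analytic subset of a complex manifold $Y$, and let $A$ be the Dolbeault dga of $\Yhat$. Sheafification is a fully faithful exact functor $\Ho\PA\to\Dcoh(\Yhat)$. Its essential image consists of the complexes $M$ such that
\[
 \sup_{x\in X}\ \dim_\CC H^\bullet\bigl(M_x\otimes^L_{\Ohat_x}\CC\bigr)<\infty .
\]
It is an equivalence if and only if $X$ is compact.
\end{main}

The correction along $\Sing X$ is not always needed. The theorem holds for the dga \eqref{eq:naive} itself whenever $X$ is quasi-homogeneous at every point, for example when $X$ has normal crossings or quotient singularities. For hypersurfaces with isolated singularities this condition is also necessary (Proposition \ref{prop:sharp}). For other singularities we do not determine exactly when \eqref{eq:naive} suffices. The smoothness of $Y$ along $X$ cannot be dropped (Remark \ref{rem:Y}).

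Yu leaves open whether an object of $\Dcoh(\Yhat)$ can be represented by a complex whose terms are coherent \cite[\S 3.5]{Yu}. More strongly, one can ask whether $\mathcal D^b(\Coh\,\Yhat)$ may replace $\Dcoh(\Yhat)$ in the theorem. Theorem \ref{thm:strict} gives the exact range in positive codimension. Fix $m<n$. Then
\[
 \mathcal D^b(\Coh\,\Yhat)\longrightarrow\Dcoh(\Yhat)\simeq\Ho\PA
\]
is an equivalence for all compact $X$ of dimension $m$ in all $Y$ of dimension $n$ if and only if $m\le1$. Essential surjectivity already fails for a plane in $\mathbb P^3$.

After \cite{Yu}, the closest work is that of Chuang, Holstein and Lazarev \cite{CHL}. They extend Block's theorem to noncompact manifolds, which is the case $X=Y$ above, and they reduce results of this kind to a local statement about Maurer--Cartan elements. Zeng \cite{Zeng} has recently applied their method to transversely holomorphic foliations. Our passage from local to global follows \cite{Block,CHL}. We give it in full, since our dga need not be flat over its degree zero part. Fine resolutions of the structure sheaf of a singular space were constructed by other methods in \cite{AS,Baran}. That Whitney forms along $X$ resolve $\Ohat$ is part of the theory of formal cohomology of Kashiwara and Schapira \cite{KS}.

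The new part of the proof is local. Yu's integrability theorem uses coordinates along $X$, and these are not available here. Instead we extend a flat superconnection from $X$ to all orders in the antiholomorphic normal directions, and then integrate it in the coordinates of $Y$. The obstructions to this extension vanish by an algebraic statement, Theorem \ref{thm:acyclic}, which is proved at the generic point of one subvariety at a time.

In \S\ref{sec:dga} we define the dga and prove the Dolbeault lemma and the integrability theorem. The Main Theorem is proved in \S\ref{sec:cohesive}, and complexes of coherent sheaves are treated in \S\ref{sec:strict}. The proof of Theorem \ref{thm:acyclic} is independent of the rest and is given in Appendix \ref{app}.

\section{The Dolbeault dga along an analytic subset}\label{sec:dga}

\subsection{Definitions and first properties}

The manifold $Y$ is second countable and of pure dimension $n$. We write $\sO=\sO_Y$, and we identify a sheaf supported on $X$ with its restriction to $X$. Let $\sE^\bullet$ be the sheaf of smooth $(0,\bullet)$-forms on $Y$, and put $\sE=\sE^0$. Sheaves of $\sE$-modules are fine. Hence a bounded exact complex of such sheaves, with $\CC$-linear differentials, remains exact on sections over any open set. A bar denotes complex conjugation.

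Let $\sK$ be the ideal generated by $\sI$ and $d\sI$ in the holomorphic de Rham algebra $\Omega_Y=\Omega_Y^\bullet$, and let $\sK_j$ be its $j$-th power. These are coherent dg-ideals, and $\sK_j\subset\sI^{j-n}\Omega_Y$ for $j\ge n$. Put
\[
 \Omega_X=\Omega_Y/\sK,\qquad \sG_j=\sK_j/\sK_{j+1}\quad(j\ge1).
\]
Each $\sG_j$ is a dg-module over $\Omega_X$.

Fix a closed analytic subset $S\subset X$, with ideal sheaf $\sI_S$. Let $\sE_S\subset\sE$ be the ideal of functions vanishing to infinite order on $S$. The sheaves
\[
 \fb_j=\sE_S\cdot\overline{\sK_j}\subset\sE^\bullet
\]
are dg-ideals, and they equal $\sE^\bullet$ outside $X$.

\begin{definition}
Put $\sA=\sA_S=\sE^\bullet/\fb_1$ and $A_S=\Gamma(X,\sA_S)$. The \emph{Dolbeault dga of $\Yhat$} is $A_{\Sing X}$.

We say that $X$ is \emph{quasi-homogeneous at $y$} if there are coordinates on $Y$ centered at $y$ and positive integers $w_i$ such that $\sum w_iz_i\,\partial/\partial z_i$ preserves $\sI$. We call $S$ \emph{admissible} if $X$ is quasi-homogeneous at every point of $X\setminus S$.
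\end{definition}

The subsets $\Sing X$ and $X$ are always admissible. Admissibility is not used in this subsection.

Let $\sR\subset\sE$ be the sheaf of complex-valued real-analytic functions. We need three facts about differentiable functions. For (a) and (b) see \cite[Ch.~VI]{Malgrange} and \cite[Ch.~VI]{Tougeron}; for (c) see \cite[V.2.4]{Tougeron}.

\begin{theorem}[Malgrange, Tougeron]\label{thm:MT}
Let $U\subset Y$ be a chart.
\begin{enumerate}[(a)]
\item $\sE$ is flat over $\sR$.
\item Let $P$ be a $q\times p$ matrix over $\sR(U)$. A vector $\phi\in\sE(U)^q$ lies in $P\sE(U)^p$ if and only if, at each point of $U$, its Taylor series lies in the image of $P$ acting on formal power series.
\item Finitely many functions $\phi_i\in\sE_S(U)$ can be written as $\phi_i=g\psi_i$, where $g,\psi_i\in\sE_S(U)$ and $g>0$ outside $S$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:flat}
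\begin{enumerate}[i)]
\item A vector $\phi\in\sE_S(U)^q$ lies in $P\sE_S(U)^p$ if and only if it satisfies the Taylor series condition of Theorem \ref{thm:MT}(b). In particular $\overline{\sI_S}\,\sE_S=\sE_S$.
\item If $\sM$ is one of $\sE$, $\sE_S$ and $\sE/\sE_S$, then $\sF\otimes_\sO\sM\otimes_{\Obar}\overline\sG$ is exact in each of the coherent $\sO$-modules $\sF$ and $\sG$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Suppose $\phi$ satisfies the condition, and write $\phi=g\psi$ as in (c). Then $\psi$ satisfies it too: its Taylor series vanish on $S$, and $g$ is a unit elsewhere. So $\psi=P\chi$ and $\phi=P(g\chi)$. For the last assertion, let $P$ be a row of generators of $\overline{\sI_S}$.

ii) By i), $\fa\sE_y\cap\sE_{S,y}=\fa\sE_{S,y}$ for every ideal $\fa\subset\sR_y$. Together with (a), this shows that $\sE/\sE_S$ is flat over $\sR$, and hence so is $\sE_S$. It remains to treat $\sF\otimes_\sO\sR\otimes_{\Obar}\overline\sG$. Its stalks are those of the external tensor product $\sF\boxtimes\overline\sG$ on $Y\times\overline Y$ at points of the diagonal, and the external tensor product is exact in each variable.
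\end{proof}

By i), $\fb_1$ consists of the forms in $\sE\cdot\overline\sK$ which vanish to infinite order on $S$. So our definition agrees with the one in the introduction. By ii), $\fb_j=\sE_S\otimes_{\Obar}\overline{\sK_j}$, and
\begin{equation}\label{eq:ext}
 0\to\sE_S\otimes_{\Obar}\overline{\Omega_Y/\sK_j}\to\sE^\bullet/\fb_j\to(\sE/\sE_S)\otimes_{\Obar}\overline\Omega_Y\to0
\end{equation}
is an exact sequence of flat $\sO$-modules. For $r,j\ge1$ define sheaves of dgas
\[
 \sA_{r,j}=\sE^\bullet/(\sI^r\sE^\bullet+\fb_j),\qquad
 \sA_r=\sA_{r,1},\qquad
 \sA_{r,\infty}=\sE^\bullet/\sI^r\sE^\bullet .
\]
Reducing \eqref{eq:ext} modulo $\sI^r$, we see that
\[
 \sN_r=(\sE_S/\sI^r\sE_S)\otimes_{\Obar}\overline\Omega_X
\]
is a dg-ideal of $\sA_r$. By Lemma \ref{lem:flat},
\begin{equation}\label{eq:N}
 \sN_r\text{ is flat as a graded }\overline\Omega_X\text{-module},\qquad \overline{\sI_S}\,\sN_r=\sN_r .
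\end{equation}
Since $\fb_j/\fb_{j+1}=\sE_S\otimes_{\Obar}\overline{\sG_j}$ and $\sE^\bullet/\fb_j$ is flat over $\sO$, multiplication gives exact sequences of complexes
\begin{equation}\label{eq:step}
 0\to\sN_r\otimes_{\overline\Omega_X}\overline{\sG_j}\to\sA_{r,j+1}\to\sA_{r,j}\to0 .
\end{equation}
The ideal on the left is annihilated by $\fb_1$. So it has square zero and is a module over $\sA_r$.

\begin{lemma}\label{lem:complete}
We have $\sA=\varprojlim_r\sA_r$ and $\sA_{r,\infty}=\varprojlim_j\sA_{r,j}$. In particular $\sA$ is a sheaf of dgas over $\Ohat$.
\end{lemma}

\begin{proof}
Both claims have the form $\sE^\bullet/\fb=\varprojlim_s\sE^\bullet/(\fb+\fc_s)$, where $(\fb,\fc_s)$ is $(\fb_1,\sI^s\sE^\bullet)$ or $(\sI^r\sE^\bullet,\fb_s)$. We work in a chart. By Theorem \ref{thm:MT} and Lemma \ref{lem:flat}, membership in $\fb$ or in $\fc_s$ can be tested on Taylor series at the points of $X$. The corresponding modules of formal series are closed in the Krull topology. Sections of $\fc_s$ vanish along $X$ to order at least $s-n$. It follows that $\bigcap_s(\fb+\fc_s)=\fb$, which gives injectivity.

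An element of the limit is represented by the partial sums of a series $\sum_{s\ge0}\phi_s$ with $\phi_s\in\fc_s$ for $s\ge1$. Along $X$, the jets of these partial sums stabilize in every finite order. By Whitney's extension theorem there is a smooth form $\phi$ with the limiting jet. The Taylor series test shows that $\phi-\sum_{s<l}\phi_s\in\fc_l$ for all $l$. This gives surjectivity.
\end{proof}

\begin{example}
Let $X$ be smooth, locally given by $z_1=\dots=z_c=0$, and let $S=\emptyset$. Then $\sI^{r+1}\sE^\bullet+\fb_1$ is generated by the monomials of degree $r+1$ in $z_1,\dots,z_c$, together with $\bar z_i$ and $d\bar z_i$ for $i\le c$. This is the ideal $\fa_r^\bullet$ of \cite[\S2.1]{Yu}. By Lemma \ref{lem:complete}, $A_\emptyset$ is Yu's dga. At the other extreme, $A_X$ is the dga of Whitney $(0,\bullet)$-forms along $X$.
\end{example}

\subsection{The Dolbeault resolution}

For the rest of this section $S$ is admissible. This hypothesis enters only through the following theorem, proved in Appendix \ref{app}. We will apply it after complex conjugation.

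\begin{theorem}\label{thm:acyclic}
Let $x\in X$, and let $N$ be a bounded dg-module over $\Omega_{X,x}$. Suppose that $N$ is flat as a graded module and that $\sI_{S,x}N=N$. Then $N\otimes_{\Omega_{X,x}}\sG_{j,x}$ is acyclic for every $j\ge1$.
\end{theorem}

\begin{proposition}\label{prop:resolution}
For every Stein open set $U\subset Y$, the maps $(\sO/\sI^r)(U)\to\sA_r(U)$ and $\Ohat(U)\to\sA(U)$ are quasi-isomorphisms. In particular $\sA$ is a fine resolution of $\Ohat$.
\end{proposition}

\begin{proof}
The sheaf $\sE^\bullet$ is a finite resolution of $\sO$ by flat modules, so $\sA_{r,\infty}$ resolves $\sO/\sI^r$. By Cartan's Theorem B, the same holds on sections over $U$. The kernel in \eqref{eq:step} is acyclic by \eqref{eq:N} and Theorem \ref{thm:acyclic}. An inverse limit of a sequence of acyclic complexes with surjective transition maps is acyclic. Hence $\sA_{r,\infty}(U)\to\sA_r(U)$ is a quasi-isomorphism, by Lemma \ref{lem:complete}. This proves the first assertion. The second follows by taking the limit over $r$, where the transition maps are again surjective.
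\end{proof}

\subsection{Integrability of flat superconnections}

Let $V$ be a finite-dimensional graded vector space and $B$ a commutative dga with differential $\dbar$. A \emph{Maurer--Cartan element over $B$} is an element $a\in\End V\otimes B$ of total degree one with $\dbar a+a^2=0$. It defines a differential $d_a=\dbar+[a,\cdot\,]$. Invertible elements $g$ of degree zero act on Maurer--Cartan elements by the gauge transformations
\[
 a^g=g^{-1}ag+g^{-1}\dbar g .
\]

\begin{theorem}\label{thm:integrable}
Let $U$ be a neighborhood of $x\in X$, and let $a$ be a Maurer--Cartan element over $\sA(U)$. After shrinking $U$, there is a gauge transformation $g$ with $a^g\in\End^1V\otimes\Ohat(U)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the image $a_1$ of $a$ over $\sA_1(U)$ lifts to a Maurer--Cartan element over $\sA_{1,\infty}(U)$.}
Suppose it has been lifted to a Maurer--Cartan element over $\sA_{1,j}(U)$. Choose any further lift $a'$ of degree one over $\sA_{1,j+1}(U)$. By \eqref{eq:step} and the Bianchi identity, $\dbar a'+a'^2$ is a closed section of the complex
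\[
 (\End V\otimes\sN_1,\ d_{a_1})\otimes_{\overline\Omega_X}\overline{\sG_j}.
\]
This complex is acyclic by \eqref{eq:N} and Theorem \ref{thm:acyclic}. So $\dbar a'+a'^2=d_{a_1}\eta$ for a section $\eta$ over $U$. Since $\eta^2=0$, the element $a'-\eta$ is a Maurer--Cartan lift. The set $U$ is the same for all $j$, and Lemma \ref{lem:complete} gives the required lift $\tilde a$.

\emph{Step 2: near $x$, $\tilde a$ is gauge equivalent to an element of $\End^1V\otimes\sO_X$.}
We use the method of Koszul and Malgrange \cite{KM} modulo $\sI$. Choose coordinates $z_1,\dots,z_n$ at $x$. Let $C_k\subset\sE_x$ be the ring of germs which are holomorphic in $z_1,\dots,z_k$. The Cauchy transform in $z_k$ shows that
\[
 0\to C_k\to C_{k-1}\xrightarrow{\ \partial/\partial\bar z_k\ }C_{k-1}\to0
\]
is an exact sequence of $\sO_x$-modules. Since $C_0$ is flat over $\sO_x$, so is every $C_k$, by induction. The sequences therefore remain exact for the rings $R_k=C_k/\sI_xC_k$. Note that $R_0\otimes\Lambda(d\bar z_1,\dots,d\bar z_n)$ is the stalk of $\sA_{1,\infty}$, and that $R_n=\sO_{X,x}$.

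Suppose that $\tilde a$ lies in $\End V\otimes R_{k-1}\otimes\Lambda(d\bar z_k,\dots,d\bar z_n)$. Write $\tilde a=a'+d\bar z_k\,b$, where $a'$ and $b$ do not involve $d\bar z_k$. Then $b\in T\otimes R_{k-1}$, where $T$ is the finite-dimensional algebra of degree zero elements of $\End V\otimes\Lambda(d\bar z_{k+1},\dots,d\bar z_n)$. Lift $b$ to $T\otimes C_{k-1}$. The equation
\[
 \partial g/\partial\bar z_k+bg=0
\]
has an invertible solution $g\in T\otimes C_{k-1}$. This is the classical one-variable lemma with parameters \cite[\S2.2.2]{DK}: one cuts $b$ off outside a small disc in $z_k$ and solves $g=1-\mathcal C(bg)$ by iteration, where $\mathcal C$ is the Cauchy transform.

The element $\tilde a^g$ does not involve $d\bar z_1,\dots,d\bar z_k$. The $d\bar z_k$-component of its Maurer--Cartan equation says that $\partial/\partial\bar z_k$ kills its coefficients. So these lie in $R_k$. After $n$ such steps we reach $\End^1V\otimes R_n$.

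\emph{Step 3: passage to $\sA$.}
Project the gauge transformation of Step 2 to $\sA_1$, and fix a Stein neighborhood $U$ of $x$ on which it is defined and makes $a_1$ holomorphic. Any lift of it over $\sA(U)$ is invertible, by Lemma \ref{lem:complete}. So we may assume, for $r=1$, that the image of $a$ over $\sA_r(U)$ is an element
\[
 \delta_r\in\End^1V\otimes(\sO/\sI^r)(U).
\]
Suppose this holds for some $r\ge1$. Let $J$ be the kernel of $\sA_{r+1}(U)\to\sA_r(U)$, and let $J_0=(\sI^r/\sI^{r+1})(U)$. Then $J^2=0$. By Proposition \ref{prop:resolution}, $J_0\subset J$ and $J/J_0$ is acyclic.

Lift $\delta_r$ to $\delta\in\End^1V\otimes(\sO/\sI^{r+1})(U)$. Over $\sA_{r+1}(U)$ write $a=\delta+c$ with $c\in\End V\otimes J$. The Maurer--Cartan equation reads
\[
 d_\delta c=-\delta^2\in\End V\otimes J_0 .
\]
Thus $c$ is a cocycle of $(\End V\otimes J/J_0,\,d_\delta)$. This complex is acyclic, as one sees from its finite filtration by the degree in $\End V$. So there is $\eta\in\End V\otimes J$ of degree zero with $c+d_\delta\eta\in\End V\otimes J_0$. Then $a^{1+\eta}=\delta+c+d_\delta\eta$ has holomorphic coefficients over $\sA_{r+1}(U)$. Lift $1+\eta$ to a gauge transformation over $\sA(U)$ and continue.

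The $r$-th gauge transformation is the identity over $\sA_r(U)$. Their product converges by Lemma \ref{lem:complete}, and it is the required $g$.
\end{proof}

\section{Cohesive modules and the derived category}\label{sec:cohesive}

\subsection{The dg-category $\PA$ and sheafification}

\begin{definition}[\cite{Block}]
A \emph{cohesive module} over a nonnegatively graded dga $(A,d)$ is a bounded graded finitely generated projective right $A^0$-module $E$, together with an operator $\mathbb E$ of degree one on $E\otimes_{A^0}A$ such that
\[
 \mathbb E(e\omega)=\mathbb E(e)\omega+(-1)^{|e|}e\,d\omega,\qquad \mathbb E^2=0 .
\]
Cohesive modules form a pretriangulated dg-category $\PA$, whose morphism complexes consist of the $A$-linear maps $E\otimes_{A^0}A\to F\otimes_{A^0}A$.
\end{definition}

Let $A=A_S$. The Leibniz rule extends $\mathbb E$ to the sheaf $\alpha(E)=E\otimes_{A^0}\sA$ and makes it a bounded complex of $\Ohat$-modules. This defines an exact functor $\alpha$ from $\Ho\PA$ to the derived category of $\Ohat$-modules. We have
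\[
 \PA(E,F)=\Gamma\bigl(X,\sHom_\sA(\alpha(E),\alpha(F))\bigr).
\]
Conversely, let $E'$ be a bounded graded sheaf whose terms are direct summands of finite free $\sA^0$-modules. By taking global sections, every dg-module structure on $E'\otimes_{\sA^0}\sA$ comes from a cohesive module.

We recall that $\Ohat$ is a coherent sheaf of rings, and that $\Ohat_x$ is a noetherian local ring with the same completion as $\sO_x$; see \cite[Ch.~VI]{BS} and \cite{Bingener}. So $\Ohat_x$ is regular of dimension $n$. For $M\in\Dcoh(\Yhat)$ put
\[
 \beta_x(M)=\sum_q\dim_\CC H^q\bigl(M_x\otimes^L_{\Ohat_x}\CC\bigr).
\]
If the cohomology of $M$ lies in degrees $[p+n,q]$, then the minimal free resolution of $M_x$ lies in degrees $[p,q]$ and has total rank $\beta_x(M)$. By coherence it extends to a resolution of $M$ near $x$. In particular $x\mapsto\beta_x(M)$ is locally bounded.

\begin{theorem}\label{thm:main}
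Let $X$ be a closed analytic subset of a complex manifold $Y$, let $S\subset X$ be admissible, and put $A=A_S$. Then $\alpha$ is an equivalence from $\Ho\PA$ to the full subcategory of $\Dcoh(\Yhat)$ defined by $\sup_x\beta_x(M)<\infty$. This subcategory is all of $\Dcoh(\Yhat)$ if and only if $X$ is compact.
\end{theorem}

\subsection{Proof of the equivalence}

\begin{lemma}\label{lem:ff}
The functor $\alpha$ is fully faithful and takes values in the stated subcategory.
\end{lemma}

\begin{proof}
The stalks of $\sA^0$ are local rings. So $\alpha(E)$ is locally of the form $(V\otimes\sA,\dbar+a)$ for a Maurer--Cartan element $a$. By Theorem \ref{thm:integrable}, it is locally isomorphic to $P\otimes_{\Ohat}\sA$, where $P$ is a complex with underlying module $V\otimes\Ohat$. By Proposition \ref{prop:resolution}, $P\to\alpha(E)$ is a quasi-isomorphism. Hence $\alpha(E)$ has coherent cohomology, and $\beta_x(\alpha(E))$ is bounded by the number of generators of $E$.

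Let $\alpha(F)\to I$ be a bounded below injective resolution over $\Ohat$, and consider
\[
 \sHom_\sA(\alpha(E),\alpha(F))\longrightarrow\sHom_{\Ohat}(\alpha(E),I).
\]
Locally, the source equals $\sHom_{\Ohat}(P,\alpha(F))$, and the target maps quasi-isomorphically to $\sHom_{\Ohat}(P,I)$. So the map is a quasi-isomorphism. Its source is fine and its target is flabby. Taking global sections proves full faithfulness.
\end{proof}

The next lemma is a form of Illusie's existence theorem for global resolutions over soft sheaves of rings \cite[Exp.~II]{SGA6}; compare \cite[\S7]{CHL}.

\begin{lemma}\label{lem:global}
Let $L$ be a bounded complex of $\sA^0$-modules. Suppose there are integers $p\le q$ and $\rho$ such that, near every point, $L$ receives a quasi-isomorphism from a complex of free modules in degrees $[p,q]$ of total rank at most $\rho$. Then there is a quasi-isomorphism $E\to L$, where $E$ is a bounded complex of direct summands of finite free $\sA^0$-modules.
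\end{lemma}

\begin{proof}
The sheaf $H=\mathscr H^q(L)$ is locally generated by $\rho$ sections. Since $X$ has covering dimension at most $2n$, every open cover has a refinement which is a union of $2n+1$ families of pairwise disjoint open sets \cite{Ostrand}. So $X$ is covered by $2n+1$ open sets, on each of which $H$ has $\rho$ generators. A partition of unity gives finitely many global generators. Lifting them to global cocycles, we get a finite free module $F$ and a chain map $f\colon F[-q]\to L$ such that $F\to H$ is onto.

If $p=q$, then $H$ is locally free. The surjection $F\to H$ splits, because $\Gamma$ is exact on $\sA^0$-modules, and we take $E=H[-q]$.

Let $p<q$. Locally $f$ lifts, up to homotopy, to one of the given resolutions $P$. The last differential $P^{q-1}\oplus F\to P^q$ of the cone of this lift is onto, so its kernel is locally free. Thus $\Cone(f)$ satisfies the hypothesis for the interval $[p,q-1]$. By induction it has a resolution $E'$ of the required kind. Put $E=\Cone(E'\to F[1-q])[-1]$. It maps quasi-isomorphically to $\Cone(\Cone(f)\to F[1-q])[-1]$, which is homotopy equivalent to $L$.
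\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M\in\Dcoh(\Yhat)$ have bounded $\beta_x(M)$. Since $M$ has finite Tor-amplitude, we may take it to be a bounded complex of flat $\Ohat$-modules. Then $M\to Q:=M\otimes_{\Ohat}\sA$ is a quasi-isomorphism. Lemma \ref{lem:global} applies to $L=M\otimes_{\Ohat}\sA^0$ and gives a quasi-isomorphism $E\to L$. Its cone $C=L\oplus E[1]$ is a bounded acyclic complex of flat $\sA^0$-modules. Therefore $C\otimes_{\sA^0}\sA^l$ is acyclic for every $l$.

We now transfer the differential of $Q$ to $E$, as in \cite{Block}. Consider operators $D$ of degree one on $C\otimes_{\sA^0}\sA=Q\oplus(E[1]\otimes_{\sA^0}\sA)$ which satisfy the Leibniz rule, restrict to the differential of $Q$, and reduce to $d_C$ modulo $\sA^{>0}$. Such operators exist, because a summand of a free module has a connection. The square $D^2$ is $\sA$-linear and vanishes on $Q$.

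Suppose $D^2$ takes values in $C\otimes\sA^{\ge l}$, as it does for $l=1$. Since $[D,D^2]=0$, its leading term is a cocycle in
\[
 \Hom_{\sA^0}\bigl(E[1],\,C\otimes_{\sA^0}\sA^l\bigr).
\]
This complex is acyclic, since $E$ is bounded, its terms are summands of finite free modules, and $\Gamma$ is exact. So the leading term is the differential of some $h$. Extend $h$ linearly over $\sA$, and by zero on $Q$. Then
\[
 (D-h)^2=D^2-[D,h]+h^2
\]
takes values in $C\otimes\sA^{\ge l+1}$. After at most $n$ corrections we have $D^2=0$.

The complex $(C\otimes\sA,D)$ has a finite filtration with acyclic quotients $C\otimes\sA^l$, so it is acyclic. Its quotient by $Q$ is $\alpha(E')$ for a cohesive module $E'$. Hence $M\cong Q\cong\alpha(E'[-1])$ in the derived category. With Lemma \ref{lem:ff}, this proves the first assertion.

If $X$ is compact, every locally bounded function on it is bounded. Otherwise choose an infinite closed discrete subset $\{x_1,x_2,\dots\}$. The sum of skyscraper sheaves $\bigoplus_i\CC_{x_i}^{\oplus i}$ is coherent and has $\beta_{x_i}\ge i$.
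\end{proof}

\begin{remark}\label{rem:Y}
Suppose $Y$ is a complex space which is singular at some $x\in X$. Then $\Ohat_x$ is not regular, so $\Ext^q_{\Yhat}(\CC_x,\CC_x)\ne0$ for all $q\ge0$. If a dga $A$ is bounded, so are all morphism complexes of $\PA$. Hence no bounded dga admits an exact equivalence $\Ho\PA\simeq\Dcoh(\Yhat)$.
\end{remark}

\subsection{The case of isolated hypersurface singularities}

Let $(X,x)$ be an isolated hypersurface singularity, with Milnor number $\mu$ and Tjurina number $\tau$. We use three classical results. The cohomology of $\Omega_{X,x}$ is $\CC$ in degree $0$, has dimension $\mu-\tau$ in degree $n-1$, and vanishes otherwise \cite{Brieskorn,Sebastiani}. It is unchanged by completion at $x$, by a theorem of Bloom \cite[\S3]{Brieskorn}. Finally, $\mu=\tau$ if and only if $X$ is quasi-homogeneous at $x$ \cite{Saito}.

\begin{proposition}\label{prop:sharp}
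Let $X$ be a hypersurface with isolated singularities. If $S$ is not admissible, then $\alpha(A_S)=\sA_S$ does not have coherent cohomology. Thus the conclusion of Theorem \ref{thm:main} holds for $A_S$ if and only if $S$ is admissible.
\end{proposition}

\begin{proof}
Let $y\in X\setminus S$, and let $z_1,\dots,z_n$ be coordinates centered at $y$. Their Koszul complex computes $\sA_y\otimes^L_{\Ohat_y}\CC$. Since $\sA$ is flat over $\sO$, the result is $\sA_y/(z)\sA_y$. Theorem \ref{thm:MT}(b) and Borel's theorem give $\sE_y/(z)\sE_y=\CC[[\bar z]]$. So this derived fiber is the conjugate of the completion of $\Omega_{X,y}$. Its Euler characteristic is $1$ at a smooth point and $1+(-1)^{n-1}(\mu-\tau)$ at a singular point.

If $\sA$ has coherent cohomology, it is a perfect complex, and the Euler characteristic of its fibers is locally constant on $X$. Then $\mu=\tau$ at all singular points outside $S$, so $S$ is admissible.
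\end{proof}

For example, \eqref{eq:naive} fails for a curve with Reiffen's singularity $z_1^4+z_2^5+z_1z_2^4=0$ \cite{Reiffen}.

\section{Complexes of coherent sheaves}\label{sec:strict}

In this section $X$ is compact and $A$ is the Dolbeault dga of $\Yhat$, so that $\Ho\PA\simeq\Dcoh(\Yhat)$.

\begin{theorem}\label{thm:strict}
\begin{enumerate}[i)]
\item If $\dim X\le1$, then $\mathcal D^b(\Coh\,\Yhat)\to\Dcoh(\Yhat)$ is an equivalence. Every cohesive module is homotopy equivalent to the Dolbeault resolution of a bounded complex of vector bundles on $\Yhat$.
\item Let $X\subset Y$ be a connected smooth hypersurface of dimension $m\ge2$ with ample normal bundle, and let $c\ge0$. On the formal neighborhood of $X\times\{0\}$ in $Y\times\CC^c$ there is a cohesive module $E$ such that $\alpha(E)$ is not isomorphic, in the derived category, to a complex of coherent sheaves.
\end{enumerate}
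\end{theorem}

Part ii), applied to $\mathbb P^m\subset\mathbb P^{m+1}$, covers every dimension $m\ge2$ and every positive codimension.

\subsection{The case of curves}

\begin{proof}[Proof of Theorem \ref{thm:strict}, i)]
The space $X$ is projective, and it is the union of two affine open sets $U_1,U_2$. Coherent $\Ohat$-modules have no higher cohomology on $U_1$, $U_2$ or $U_1\cap U_2$. This is Theorem B for $\Yhat$; its proof in \cite[Appendix A]{Yu} does not use the smoothness of $X$. By Mayer--Vietoris, coherent $\Ohat$-modules have no cohomology on $X$ in degrees $\ge2$.

Let $\sF$ be coherent. The sheaf $\sF/\sI\sF$ is algebraic, so it has finitely many generators on each $U_i$. By Theorem B and Nakayama's lemma they lift to surjections $p_i\colon\Ohat^\rho\to\sF$ on $U_i$, with a common $\rho$. By Theorem B again, on $U_1\cap U_2$ there are matrices $u,v$ with $p_1=p_2u$ and $p_2=p_1v$. Then
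\[
 (p_1,0)\begin{pmatrix}1&v\\0&1\end{pmatrix}=(p_1,p_2)=(0,p_2)\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
So $(p_1,0)$ and $(0,p_2)$ glue to a surjection $W\to\sF$ from a vector bundle $W$ on $\Yhat$.

We use the dual form of the criterion \cite[3.1.16]{BBD}. The functor is an equivalence provided that, for coherent $\sF,\sG$ and $q\ge1$, every class in $\Ext^q(\sF,\sG)$ vanishes after pullback along some surjection of coherent sheaves $\sF'\to\sF$. For $q=1$ take the extension itself. For $q\ge2$ take $W$, since $\Ext^q(W,\sG)=H^q(X,W^*\otimes\sG)=0$.

Finally, a bounded complex of coherent sheaves has a resolution by vector bundles. It can be truncated to a bounded one, because the stalks of $\Ohat$ are regular of dimension $n$. The last assertion now follows from Lemma \ref{lem:ff}.
\end{proof}

\subsection{The case of an ample normal bundle}

Let $X\subset Y$ be as in ii), with normal bundle $N$. Let $L$ be the restriction of $\sO_Y(X)$ to $\Yhat$, and let $t$ be its section defining $X$. We will find a formal arc along which no non-torsion section of a coherent sheaf vanishes. The first step is a variant of the lifting argument in Grothendieck's Lefschetz theory \cite{SGA2}.

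\begin{lemma}\label{lem:maps}
Let $\sF$ be coherent on $\Yhat$, and let $s$ be a global section whose germ at some point is not torsion. Then there are an integer $k$ and a morphism $\phi\colon\sF\to L^k$ with $\phi(s)\ne0$.
\end{lemma}

\begin{proof}
Replace $\sF$ by its double dual, in which $s$ remains nonzero. Then $t$ is injective on $\sF$. Moreover $\sF_1=\sF/\sI\sF$ is torsion-free on $X$, because it embeds in $\sHom(\sF^*,\sO_X)$. After dividing $s$ by the largest possible power of $t$ and twisting $\sF$ accordingly, we may assume that its image $s_1$ in $\sF_1$ is nonzero.

Evaluation at $s_1$ maps $\sF_1^*$ onto a nonzero ideal $\fc\subset\sO_X$. By Serre's vanishing theorem,
\begin{equation}\label{eq:ev}
 \Hom(\sF_1,N^k)\longrightarrow H^0(X,\fc\otimes N^k)
\end{equation}
is onto for large $k$. So its rank grows like a positive multiple of $k^m$.

Put $e(j)=\dim\Ext^1_X(\sF_1,N^j)$. By Serre duality, $e(j)=h^{m-1}(\sF_1\otimes N^{-j}\otimes\omega_X)$. Since $m\ge2$, this vanishes for $j\ll0$. For $j\gg0$ we have
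\[
 e(j)=h^0\bigl(\mathscr E\!xt^1(\sF_1,\sO_X)\otimes N^j\bigr)=O(j^{m-2}),
\]
because $\sF_1$ is locally free outside codimension two. Thus $\sum_{j<k}e(j)=O(k^{m-1})$.

Let $H_r=\Hom(\sF,L^k/\sI^rL^k)$. As $t$ is injective on $\sF$, there are exact sequences
\[
 0\to\Hom(\sF_1,N^{k-r})\to H_{r+1}\to H_r\to\Ext^1_X(\sF_1,N^{k-r}).
\]
The spaces $H_r$ are finite-dimensional, so they satisfy the Mittag-Leffler condition. Hence the image of $\Hom(\sF,L^k)=\varprojlim H_r$ in $H_1=\Hom(\sF_1,N^k)$ has codimension at most $\sum_{j<k}e(j)$. For large $k$ it cannot lie in the kernel of \eqref{eq:ev}.
\end{proof}

Fix $x\in X$. Trivialize $L$ near $x$ and choose coordinates $(z_1,\dots,z_m,t)$ centered at $x$. Given $\gamma_1,\dots,\gamma_m\in t\CC[[t]]$, let $\sJ\subset\Ohat$ be the coherent ideal which is generated by the $z_i-\gamma_i(t)$ near $x$ and is the unit ideal on $X\setminus\{x\}$.

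\begin{lemma}\label{lem:arc}
One can choose $\gamma$ so that, for every coherent $\sF$, the germ at $x$ of every global section of $\sJ\sF$ is torsion.
\end{lemma}

\begin{proof}
The space $V_k=\Gamma(\Yhat,L^k)$ is finite-dimensional, since $H^0(X,N^j)=0$ for $j<0$. As $X$ is connected, Taylor expansion at $x$ embeds $V_k$ in $\CC[[z,t]]$. By Lemma \ref{lem:maps}, it is enough to make the substitution $f\mapsto f(\gamma(t),t)$ injective on every $V_k$.

First fix $k$. Order monomials lexicographically by the exponents of $z_m,\dots,z_1,t$. Choose a basis of $V_k$ whose elements have distinct least monomials, and let $d$ exceed all exponents in these monomials. The substitution $z_i=t^{d^i}$ sends the basis to series of distinct orders. So it is injective on $V_k$.

It follows that some maximal minor of the substitution map on $V_k$ is a nonzero polynomial in finitely many coefficients of $\gamma$. As $k$ varies, these polynomials are defined over a countable subfield of $\CC$. Choose the coefficients of $\gamma$ algebraically independent over that field.
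\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}, ii)]
The structure sheaf of the formal neighborhood in question is $\sO'=\Ohat[[u_1,\dots,u_c]]$. Take $\sJ$ as in Lemma \ref{lem:arc}, and put $\sT=\sO'/\sJ\sO'$. This sheaf is supported at $x$, where it is resolved by the Koszul complex of the $z_i-\gamma_i(t)$. Hence
\[
 \Ext^m(\sT,\sF)=(\sF/\sJ\sF)_x ,
\]
naturally in the coherent $\sO'$-module $\sF$. Let $\xi\in\Ext^m(\sT,\sO')$ correspond to $1$, and form the distinguished triangle
\[
 \sO'\to M\to\sT[1-m]\xrightarrow{\ \xi\ }\sO'[1].
\]
By Theorem \ref{thm:main}, $M\cong\alpha(E)$ for a cohesive module $E$. Since $m\ge2$, we have $\mathscr H^0(M)=\sO'$, and $M$ has no cohomology in negative degrees.

Suppose that $M$ is isomorphic to a complex of coherent sheaves. After truncation we may assume that this complex starts in degree zero, with a term $\sF$. Projection onto that term gives a morphism $M\to\sF$, and the composite $s\colon\sO'\to M\to\sF$ is injective. Since $s$ factors through $M$, it annihilates $\xi$. This means that $s$ is a section of $\sJ\sF$.

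Let $\fq=(u_1,\dots,u_c)\subset\sO'_x$, a prime ideal. By Krull's theorem, $s\notin\fq^l(\sF_x)_\fq$ for some $l$. The sheaf $\sF'=\sF/(u)^l\sF$ is coherent over $\Ohat$, and the image of $s$ is a global section of $\sJ\sF'$. Its germ at $x$ is not torsion, because the nonzero elements of $\Ohat_x$ lie outside $\fq$. This contradicts Lemma \ref{lem:arc}.
\end{proof}

\appendix

\section{Acyclicity of $\sK_j/\sK_{j+1}$ with coefficients}\label{app}

We prove Theorem \ref{thm:acyclic}. Fix an admissible $S$, a point $x\in X$ and $j\ge1$. Put $B=\Omega_{X,x}$ and $G=\sG_{j,x}$. For a prime ideal $\fp\subset\sO_x$, let $\fP\subset\Omega_{Y,x}$ be the dg-ideal generated by $\fp$. In this appendix, superscripts on ideals denote powers.

\subsection{Euler vector fields along a subvariety}

The product decomposition in the next proof is a familiar tool for locally quasi-homogeneous divisors; see \cite{CNM}.

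\begin{lemma}\label{lem:contract}
Suppose that $\fp$ contains $\sI_x$ but does not contain $\sI_{S,x}$. For every $i\ge0$, the dg-module $(\fP^iG/\fP^{i+1}G)_\fp$ has a $B$-linear contracting homotopy.
\end{lemma}

\begin{proof}
Choose a Stein neighborhood $U$ of $x$ and an irreducible closed analytic subset $Z\subset X\cap U$ whose germ at $x$ is defined by $\fp$. Then $Z\not\subset S$. Let $\sP\subset\Omega_U$ be the dg-ideal generated by the ideal of $Z$, and put $\sM=\sP^i\sG_j/\sP^{i+1}\sG_j$. This is a coherent $\sO_Z$-module.

Let $\Theta$ be the coherent sheaf of holomorphic vector fields which preserve $\sI$ and vanish on $Z$. For $\xi\in\Theta$, the contraction $\iota_\xi$ is a derivation of $\Omega_U$ which preserves $\sK$ and takes values in $\sP$. It therefore induces an $\Omega_U$-linear operator of degree $-1$ on $\sM$. The Lie derivative $\mathcal L_\xi=[d,\iota_\xi]$ is then an $\Omega_U$-linear endomorphism of $\sM$ commuting with $d$ and $\iota_\xi$.

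It suffices to find $\xi\in\Theta(U)$ and $y\in Z$ such that $\mathcal L_\xi$ is surjective on $\sM_y/\fm_y\sM_y$. Indeed, its cokernel on $\sM$ is then supported on a nowhere dense analytic subset of $Z$. So $\mathcal L_\xi$ is surjective, and hence bijective, on the finitely generated module $(\sM_x)_\fp$. The required homotopy is $\mathcal L_\xi^{-1}\iota_\xi$.

For $y\in Z$, let $W_y\subset T_yY$ be the space of values at $y$ of vector fields preserving $\sI$. Choose $y\in Z\setminus S$ so that $b=\dim W_y$ is maximal, and choose such vector fields $\eta_1,\dots,\eta_b$ whose values span $W_y$. Take coordinates at $y$ in which $X$ is quasi-homogeneous, and let $H$ be a coordinate subspace complementary to $W_y$. The map
\[
 (h,s)\longmapsto\exp(s_1\eta_1)\cdots\exp(s_b\eta_b)\,h
\]
identifies the germ of $(Y,X)$ at $y$ with that of $(H\times\CC^b,(X\cap H)\times\CC^b)$ at the origin.

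Let $\epsilon$ be the weighted Euler field of $H$, regarded as a vector field on this product. It preserves $\sI$, and so do the fields $\partial/\partial s_k$. These $b+1$ fields are independent outside $\{0\}\times\CC^b$. By the maximality of $b$, the germ of $Z$ at $y$ lies in $\{0\}\times\CC^b$. Thus $\epsilon\in\Theta_y$.

On $\Omega_{Y,y}/\fm_y^l\Omega_{Y,y}$, the operator $\mathcal L_\epsilon$ is diagonalizable with nonnegative eigenvalues. The component of a form with eigenvalue zero is determined by its restriction to $\{0\}\times\CC^b$. This submanifold lies in $X$, so that component vanishes for forms in $\sK_y$. Hence $\mathcal L_\epsilon$ is invertible on the image of the submodule $P=(\sP^i\sK_j)_y\subset\sK_y$. By the Artin--Rees lemma, $P\cap\fm_y^l\Omega_{Y,y}\subset\fm_yP$ for large $l$. So $\sM_y/\fm_y\sM_y$ is a quotient of this image, and $\mathcal L_\epsilon$ is invertible on it.

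By Cartan's Theorem B there is $\xi\in\Theta(U)$ with $\xi\equiv\epsilon$ modulo $\fm_y^2\Theta_y$. The formula $\mathcal L_{f\eta}=f\mathcal L_\eta+df\wedge\iota_\eta$ shows that $\mathcal L_\xi=\mathcal L_\epsilon$ on $\sM_y/\fm_y\sM_y$.
\end{proof}

\subsection{Proof of the acyclicity theorem}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Let $J=\Hom_\CC(N,\CC)$ be the dual dg-module. Since $N$ is flat, $J$ is injective as a graded $B$-module. The dual of $N\otimes_BG$ is $\Hom_B(G,J)$, so we must show that this complex is acyclic.

The algebra $B$ is finite over the noetherian ring $\sO_x$, and $B^{>0}$ is nilpotent. By the structure theory of Matlis \cite{Matlis}, the graded module $J$ is a direct sum of injective hulls of shifts of modules $\sO_x/\fp$, with $\fp\supset\sI_x$ prime. In such a summand, every element is killed by a power of $\fp$, and the elements of $\sO_x\setminus\fp$ act bijectively. No prime containing $\sI_{S,x}$ occurs, because a functional killed by $\sI_{S,x}$ vanishes on $\sI_{S,x}N=N$.

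Let $J_e\subset J$ consist of the elements killed by some ideal $\fa$ with $\dim\sO_x/\fa\le e$. It is the sum of the summands with $\dim\sO_x/\fp\le e$. If $\fa v=0$, then $\fa^2\,dv=0$ by the Leibniz rule. So
\[
 0=J_{-1}\subset J_0\subset\dots\subset J_n=J
\]
is a filtration by dg-submodules which splits as a filtration of graded modules. For the same reason, $J_e/J_{e-1}$ is the direct sum of its $\fp$-power torsion dg-submodules $J(\fp)$, where $\dim\sO_x/\fp=e$. Each $J(\fp)$ is injective as a graded module. Since $G$ is finitely generated, it is enough to prove that each $\Hom_B(G,J(\fp))$ is acyclic.

We have $\fP^i\subset\fp^{i-n}\Omega_{Y,x}$ for $i\ge n$. So $\Hom_B(G,J(\fp))$ is the increasing union of its subcomplexes $\Hom_B(G/\fP^iG,J(\fp))$. By injectivity, the successive quotients are
\[
 \Hom_B\bigl(\fP^iG/\fP^{i+1}G,\,J(\fp)\bigr)=\Hom_B\bigl((\fP^iG/\fP^{i+1}G)_\fp,\,J(\fp)\bigr).
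\]
They are acyclic by Lemma \ref{lem:contract}, and hence so is the union.
\end{proof}

\end{document}
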